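# The Exact Sum Capacity of the K-User Gaussian Cognitive Interference Channel with Cumulative Message Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $K$-user cognitive interference channel with cumulative message sharing, transmitter $k$ knows messages $1,\dots,k$. Maamari, Tuninetti and Devroye found the sum capacity of the symmetric single-antenna Gaussian channel to within $O(K\log K)$ bits. We determine it exactly, for every $K$, all channel gains and any numbers of antennas. More generally, we determine the maximum of $\sum_k\mu_kR_k$ over the capacity region whenever $\mu_1\ge\dots\ge\mu_K$. This maximum is achieved by successive dirty paper coding and equals the value of an explicit convex–concave program. We also solve the same problem for every finite deterministic channel.

## 1. Introduction

### Previous results

Cumulative message sharing was introduced for three users by Nagananda and Murthy [3]. To my knowledge, the best previous results are as follows.

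* **Gaussian channels, $K\ge3$.** Maamari, Tuninetti and Devroye [1] proved a general outer bound. For symmetric single-antenna channels, they showed that dirty paper coding (DPC) comes within 6 bits of the sum capacity for $K=3$, and within $(K-2)\log_2(K-2)+3.88$ bits for $K\ge4$. Their later work, summarized in [2, Table I], obtains constant gaps with less message knowledge, and the exact sum capacity under strong-interference conditions.
* **Gaussian channels, $K=2$.** With single antennas the sum capacity is known [4, 5, 6]. With multiple antennas, Sridharan and Vishwanath [7] proved that DPC maximizes $\mu R_1+R_2$, $\mu\ge1$, under an additional condition on the channel; see also [8]. Rini and Goldsmith [9] found the multi-antenna capacity region to within a constant gap.
* **Deterministic channels.** The two-user capacity region is known [10]. For the linear deterministic model, the sum capacity is known for $K=3$, and for all $K$ when the gains are symmetric [1].

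### What is new

Theorem 1 removes the gap, the symmetry assumption and the single-antenna assumption from the main theorem of [1]. It also removes the condition in [7], so it is new even for two users. We further prove that:

* the sum-rate outer bound of [1], optimized over the noise correlation, is exact;
* a closed-form expression is within one nat per user of the sum capacity of every single-antenna channel;
* for symmetric channels, a closed-form expression is within $2\log K+2$ nats in total;
* the sum-rate outer bound of [1] is exact for every finite deterministic channel and every $K$.

We do not determine the whole capacity region. Proposition 7 shows that the ordering of the weights in Theorem 1 cannot be dropped.

### Method and credit

Once receiver $k$ is given the earlier messages, its gains from the earlier transmitters can be changed freely. For two users, [5, 7] set these gains to zero. Our main new step, Lemma 3, chooses them so that a broadcast transmitter knowing all the messages gains nothing from its extra knowledge.

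We combine this step with three known ideas: uplink–downlink and minimax duality [11, 12, 13], the relation between uplink and downlink covariances at stationary points [14, 15], and channel enhancement [16]. The forms needed here are proved below.

## 2. Model and main theorem

Logarithms are natural, and $^*$ denotes conjugate transpose. We write $W_{<k}=(W_1,\dots,W_{k-1})$, and similarly for other variables and index ranges. Boldface denotes a block of $N$ channel uses.

Transmitter $k$ has $m_k\ge0$ antennas, with $m_K\ge1$, and receiver $k$ has $n_k$ antennas. Put $m=\sum_km_k$ and stack the inputs as $X=(X_1,\dots,X_K)\in\mathbb C^m$. The channel is
$$Y_k=H_kX+Z_k,\qquad Z_k\sim\mathcal{CN}(0,I),\qquad k=1,\dots,K,$$
where the matrices $H_k\in\mathbb C^{n_k\times m}$ are arbitrary and the noise is independent over time.

The messages $W_k$ are independent and uniform, and $\mathbf X_k$ is a function of $W_{\le k}$. Receiver $k$ must decode $W_k$ with vanishing average error probability. There are finitely many power constraints
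$$\frac1N\sum_{t=1}^N\mathbb E\big[X(t)^*E_lX(t)\big]\le P_l,\tag{1}$$
where $E_l\succeq0$, $\sum_lE_l\succ0$ and $P_l>0$. This covers per-transmitter, per-antenna and total power constraints. The model of [1] has $m_k=n_k=1$ and unit power at each transmitter.

Let $C_\mu$ be the maximum of $\sum_k\mu_kR_k$ over the capacity region, and let $C_\Sigma=C_{(1,\dots,1)}$.

Let $V_k\subseteq\mathbb C^m$ be the coordinate subspace belonging to transmitters $k,\dots,K$, which are those that know $W_k$. Let $J_k$ be the matrix whose columns are the standard basis of $V_k$.

**The DPC value.** Call $\Sigma_1,\dots,\Sigma_K\succeq0$ *feasible* if, with $S_k=\sum_{j\ge k}\Sigma_j$ and $S_{K+1}=0$,
$$\operatorname{range}\Sigma_k\subseteq V_k\ \text{ for all }k,\qquad \operatorname{tr}(E_lS_1)\le P_l\ \text{ for all }l.$$
Define
$$r_k(\Sigma)=\log\frac{\det(I+H_kS_kH_k^*)}{\det(I+H_kS_{k+1}H_k^*)},\qquad C_\mu^{\rm DPC}=\max_{\Sigma\text{ feasible}}\sum_k\mu_kr_k(\Sigma).$$

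**The dual function.** For an $m\times m$ matrix $Q\succ0$ and $n_k\times n_k$ matrices $D_k\succeq0$, put
$$M_k=Q+\sum_{j\le k}H_j^*D_jH_j,\qquad 
F(Q,D)=\sum_{k=1}^K\mu_k\log\frac{\det(J_k^*M_kJ_k)}{\det(J_k^*M_{k-1}J_k)},$$
where $M_0=Q$. For a vector $\lambda$ with positive entries, put $Q_\lambda=\sum_l\lambda_lE_l$ and
$$\mathcal L(\lambda,D)=F(Q_\lambda,D)-\sum_k\operatorname{tr}D_k+\sum_l\lambda_lP_l.$$

**Theorem 1.** *For every channel as above and all $\mu_1\ge\dots\ge\mu_K>0$,*
$$\boxed{\,C_\mu=C_\mu^{\rm DPC}=\inf_{\lambda>0}\ \max_{D_1,\dots,D_K\succeq0}\mathcal L(\lambda,D).\,}$$
*The function $\mathcal L$ is convex in $\lambda$ and concave in $D$. The value $C_\mu$ does not increase if each receiver $k$ is given $W_{<k}$.*

The equality $C_\mu=C_\mu^{\rm DPC}$ extends to $\mu_K=0$ by continuity. When $m_1=\dots=m_{K-1}=0$, the users can be relabelled freely, and the theorem recovers the capacity region of the MIMO broadcast channel [16].

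Besides textbook facts, the proof uses two published results.

**Fact A (successive DPC [17, 18]).** For any $\Sigma_1,\dots,\Sigma_K\succeq0$, the rates $r_k(\Sigma)$ can be approached with an input $\mathbf X=\sum_k\mathbf U_k$ whose average second-moment matrix is arbitrarily close to $S_1$. Here $\mathbf U_k$ is a function of $W_k$ and $\mathbf U_{<k}$, and its symbols lie in the range of $\Sigma_k$.

**Fact B (entropy power inequality, in Lieb's form [19, 20]).** If $U,V$ are independent random vectors with finite second moments and finite differential entropies, then for $0\le\theta\le1$,
$$h(\sqrt\theta\,U+\sqrt{1-\theta}\,V)\ge\theta h(U)+(1-\theta)h(V).$$

Fact A gives the inner bound used in [1]. If $\Sigma$ is feasible, transmitter $j$ can compute $\mathbf U_1,\dots,\mathbf U_j$, and the remaining $\mathbf U_k$ vanish on its antennas. Scaling $\Sigma$ down by an arbitrarily small amount ensures (1). Hence
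$$C_\mu^{\rm DPC}\le C_\mu.\tag{2}$$

## 3. Two matrix lemmas

Set $\mu_{K+1}=0$ and $\delta_k=\mu_k-\mu_{k+1}\ge0$. Thus $\sum_{j\ge k}\delta_j=\mu_k$ and $\delta_K>0$. Given $Q\succ0$ and $D_k\succeq0$, define
$$A_k=J_k(J_k^*M_{k-1}J_k)^{-1}J_k^*,\qquad B_k=J_k(J_k^*M_kJ_k)^{-1}J_k^*,\qquad \Gamma_k=H_kA_kH_k^*,$$
and
$$\Sigma_k=\mu_k(A_k-B_k),\qquad S_k=\sum_{j\ge k}\Sigma_j,\qquad \Lambda_k=H_k(\mu_kB_k-S_{k+1})H_k^*.\tag{3}$$
Since $M_k\succeq M_{k-1}$, we have $\Sigma_k\succeq0$. Also $\operatorname{range}\Sigma_k\subseteq V_k$.

Sylvester's determinant identity gives
$$F(Q,D)=\sum_k\mu_k\log\det(I+D_k\Gamma_k).\tag{4}$$
The resolvent and Woodbury identities, applied on $V_k$, give
$$A_k-B_k=B_kH_k^*D_kH_kA_k=A_kH_k^*(I+D_k\Gamma_k)^{-1}D_kH_kA_k.\tag{5}$$

**Lemma 2.** *The function $F$ is concave in $D$ and convex in $Q$. Moreover,*
$$\nabla_{D_k}F=\Lambda_k,\qquad\nabla_QF=-S_1,\qquad\operatorname{tr}(QS_1)=\sum_k\operatorname{tr}(\Lambda_kD_k).\tag{6}$$

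*Proof.* Let $\ell_k(M)=\log\det(J_k^*MJ_k)$. Its gradient is $B_k$ at $M_k$ and $A_k$ at $M_{k-1}$. Hence
$$\nabla_{D_k}F=H_k\Big(\sum_{j\ge k}\mu_jB_j-\sum_{j>k}\mu_jA_j\Big)H_k^*=\Lambda_k,\qquad \nabla_QF=\sum_j\mu_j(B_j-A_j)=-S_1.$$
The trace identity follows by differentiating $F(tQ,tD)=F(Q,D)$ at $t=1$.

For concavity, regroup the terms:
$$F=-\mu_1\ell_1(Q)+\sum_k\delta_k\ell_k(M_k)+\sum_{k<K}\mu_{k+1}\big[\ell_k(M_k)-\ell_{k+1}(M_k)\big].$$
Each $M_k$ is affine in $D$, and each $\ell_k$ is concave. Each bracket is the log-determinant of a Schur complement, or zero if $m_k=0$. A Schur complement is matrix-concave, because its quadratic form is a minimum of linear functions of the matrix. Since $\log\det$ is increasing and concave, each bracket is concave.

The second derivative of $F$ in $Q$ along a Hermitian direction $\Delta$ is
$$\sum_k\mu_k\big[\operatorname{tr}(A_k\Delta A_k\Delta)-\operatorname{tr}(B_k\Delta B_k\Delta)\big].$$
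It is nonnegative, because $A_k\succeq B_k\succeq0$ implies
$$\operatorname{tr}(A_k\Delta A_k\Delta)\ge\operatorname{tr}(B_k\Delta A_k\Delta)\ge\operatorname{tr}(B_k\Delta B_k\Delta).\qquad\square$$

The next lemma changes only the gains from transmitters $1,\dots,k-1$ to receiver $k$. It turns the principal minors in $F$ into full determinants.

**Lemma 3 (channel completion).** *For any $Q\succ0$ and $D_k\succeq0$, define recursively*
$$\widetilde M_0=Q,\qquad G_k=H_kA_k\widetilde M_{k-1},\qquad\widetilde M_k=\widetilde M_{k-1}+G_k^*D_kG_k,$$
*and put $\Phi_k=\sum_{j\ge k}\delta_j\widetilde M_j^{-1}\succ0$. Then:*

(a) $G_kJ_k=H_kJ_k$;

(b) $G_k\Phi_kG_k^*=\Lambda_k$;

(c) $\Phi_1=\mu_1Q^{-1}-S_1$;

(d) $\sum_k\delta_k\log\det\widetilde M_k-\mu_1\log\det Q=F(Q,D)$.

*Proof.* We prove (a) by induction. Suppose it holds for all $j<k$. Since $V_k\subseteq V_j$, we have $G_jJ_k=H_jJ_k$ for those $j$. Therefore $J_k^*\widetilde M_{k-1}J_k=J_k^*M_{k-1}J_k$. This gives $A_k\widetilde M_{k-1}J_k=J_k$, which proves (a) for $k$.

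It follows that
$$G_kTG_k^*=H_kTH_k^*\quad\text{for every Hermitian $T$ with range in }V_k.\tag{7}$$

By definition, $\widetilde M_{k-1}^{-1}G_k^*=A_kH_k^*$. With (a), this gives
$$G_k\widetilde M_{k-1}^{-1}G_k^*=\Gamma_k.\tag{8}$$
The Woodbury identity and (5) now yield
$$\widetilde M_{k-1}^{-1}-\widetilde M_k^{-1}=A_kH_k^*(I+D_k\Gamma_k)^{-1}D_kH_kA_k=\Sigma_k/\mu_k.$$
Summing by parts,
$$\Phi_k=\mu_k\widetilde M_{k-1}^{-1}-\sum_{j\ge k}\mu_j\big(\widetilde M_{j-1}^{-1}-\widetilde M_j^{-1}\big)=\mu_k\widetilde M_{k-1}^{-1}-S_k.$$
The case $k=1$ is (c). By (7) and (8),
$$G_k\Phi_kG_k^*=H_k(\mu_kA_k-S_k)H_k^*=H_k(\mu_kB_k-S_{k+1})H_k^*,$$
which is (b).

Finally, (8) gives $\det\widetilde M_k/\det\widetilde M_{k-1}=\det(I+D_k\Gamma_k)$. Substituting in (4) and summing by parts proves (d). $\square$

## 4. Proof of Theorem 1

### 4.1 Maximizers of the dual function

Choose $\kappa>0$ with $\sum_lE_l\succeq\kappa I$. If all $\lambda_l\ge\varepsilon>0$, then $A_k\preceq I/(\varepsilon\kappa)$. So by (4),
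$$0\le F(Q_\lambda,D)\le\sum_k\mu_kn_k\log\Big(1+\frac{\|H_k\|^2\operatorname{tr}D_k}{\varepsilon\kappa}\Big).\tag{9}$$
Thus $\mathcal L(\lambda,D)\to-\infty$ as $\sum_k\operatorname{tr}D_k\to\infty$, and $\mathcal L(\lambda,\cdot)$ attains its maximum.

At a maximizer, the first-order conditions on the positive semidefinite cone are $\Lambda_k\preceq I$ and $\operatorname{tr}((I-\Lambda_k)D_k)=0$. Together with (6), they give
$$\Lambda_k\preceq I,\qquad\Lambda_kD_k=D_k,\qquad\operatorname{tr}(Q_\lambda S_1)=\sum_k\operatorname{tr}D_k.\tag{10}$$

### 4.2 The converse

Fix $\lambda>0$, put $Q=Q_\lambda$, and let $D$ maximize $\mathcal L(\lambda,\cdot)$. We show that every code satisfying (1) obeys
$$\sum_k\mu_kI(W_k;\mathbf Y_k\mid W_{<k})\le N\mathcal L(\lambda,D).\tag{11}$$

**Step 1: enhanced receivers.** Take the matrices of Lemma 3. Let
$$\Xi_k\sim\mathcal{CN}(0,\widetilde M_k^{-1}),\qquad Z_k'\sim\mathcal{CN}(0,I-\Lambda_k)$$
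be mutually independent, independent over time, and independent of the messages. The second covariance is valid by (10). Define
$$T_k=\mu_k^{-1/2}\Big(X+\sum_{j\ge k}\sqrt{\delta_j}\,\Xi_j\Big).$$
Then
$$\sqrt{\mu_k}\,G_kT_k+(H_k-G_k)X+Z_k'=H_kX+\Big(G_k\sum_{j\ge k}\sqrt{\delta_j}\,\Xi_j+Z_k'\Big).\tag{12}$$

By Lemma 3(b), the noise in parentheses has covariance $\Lambda_k+(I-\Lambda_k)=I$. So the right side of (12) has the same joint law with the messages as $Y_k$.

By Lemma 3(a), $(H_k-G_k)X$ depends only on $X_{<k}$, and hence only on $W_{<k}$. Data processing, conditional on $W_{<k}$, therefore gives
$$I(W_k;\mathbf Y_k\mid W_{<k})\le h(\mathbf T_k\mid W_{<k})-h(\mathbf T_k\mid W_{\le k}).\tag{13}$$
These entropies are finite, since the conditional laws are finite mixtures of nondegenerate Gaussians.

**Step 2: telescoping.** For $k<K$,
$$T_k=\sqrt{\mu_{k+1}/\mu_k}\;T_{k+1}+\sqrt{\delta_k/\mu_k}\;\Xi_k,$$
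and $\boldsymbol\Xi_k$ is independent of $(\mathbf T_{k+1},W_{\le k})$. Applying Fact B for each value of $W_{\le k}$ and averaging gives
$$\mu_kh(\mathbf T_k\mid W_{\le k})\ge\mu_{k+1}h(\mathbf T_{k+1}\mid W_{\le k})+\delta_kh(\boldsymbol\Xi_k).$$
For $k=K$, the messages determine $\mathbf X$, so $\mu_Kh(\mathbf T_K\mid W_{\le K})=\delta_Kh(\boldsymbol\Xi_K)$.

Multiply (13) by $\mu_k$ and sum over $k$. The conditional entropies cancel, leaving
$$\sum_k\mu_kI(W_k;\mathbf Y_k\mid W_{<k})\le\mu_1h(\mathbf T_1)-\sum_k\delta_kh(\boldsymbol\Xi_k).\tag{14}$$

**Step 3: evaluation.** For a random vector $T\in\mathbb C^m$, nonnegativity of relative entropy with respect to $\mathcal{CN}(0,Q^{-1})$ gives
$$h(T)\le m\log\pi-\log\det Q+\mathbb E[T^*QT].$$
Apply this to each symbol of $\mathbf T_1$ and use (1):
$$\frac{\mu_1}Nh(\mathbf T_1)\le\mu_1m\log\pi-\mu_1\log\det Q+\sum_l\lambda_lP_l+\operatorname{tr}(Q\Phi_1).$$
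By Lemma 3(c) and (10), $\operatorname{tr}(Q\Phi_1)=\mu_1m-\sum_k\operatorname{tr}D_k$. Also,
$$\frac1N\sum_k\delta_kh(\boldsymbol\Xi_k)=\mu_1m\log(\pi e)-\sum_k\delta_k\log\det\widetilde M_k.$$
Subtracting and using Lemma 3(d),
$$\mu_1h(\mathbf T_1)-\sum_k\delta_kh(\boldsymbol\Xi_k)\le N\mathcal L(\lambda,D).\tag{15}$$
This proves (11).

By Fano's inequality, $NR_k\le I(W_k;\mathbf Y_k\mid W_{<k})+o(N)$, even if receiver $k$ knows $W_{<k}$. Since $\lambda$ was arbitrary,
$$C_\mu\le\inf_{\lambda>0}\max_D\mathcal L(\lambda,D),\tag{16}$$
with or without this side information.

### 4.3 Dirty paper coding meets the bound

Fix $\varepsilon>0$. We first show that $\mathcal L$ has a saddle point on $\{\lambda:\lambda_l\ge\varepsilon\}\times\{D:D_k\succeq0\}$.

By (9), there is $\tau>0$ such that $\sum_k\operatorname{tr}D_k>\tau$ implies $\mathcal L(\lambda,D)<\mathcal L(\lambda,0)$ for all these $\lambda$. When $\sum_k\operatorname{tr}D_k\le\tau$, (9) gives $0\le F\le\beta$ for some constant $\beta$. For such $D$, the inequality $\sum_l(\lambda_l-\varepsilon)P_l>\beta$ implies $\mathcal L(\lambda,D)>\mathcal L(\varepsilon\mathbf 1,D)$.

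By Lemma 2 and the minimax theorem, $\mathcal L$ has a saddle point on the compact convex sets cut out by
$$\sum_k\operatorname{tr}D_k\le\tau,\qquad\sum_l(\lambda_l-\varepsilon)P_l\le\beta.$$
The two implications above show that it is also a saddle point without these restrictions. Call it $(\lambda,D)$, and define $\Sigma_k$ by (3) with $Q=Q_\lambda$.

**Feasibility.** By (6), $\partial\mathcal L/\partial\lambda_l=P_l-\operatorname{tr}(E_lS_1)$. Minimality in $\lambda$ gives
$$P_l-\operatorname{tr}(E_lS_1)\ge0,\quad\text{with equality if }\lambda_l>\varepsilon.\tag{17}$$
So $\Sigma$ is feasible.

**Rates.** Put $\Omega_k=I+H_kS_{k+1}H_k^*$. The condition $\Lambda_kD_k=D_k$ in (10) reads $\mu_kH_kB_kH_k^*D_k=\Omega_kD_k$. By (5),
$$H_k\Sigma_kH_k^*=\mu_kH_kB_kH_k^*D_k\Gamma_k=\Omega_kD_k\Gamma_k.$$
Hence $I+H_kS_kH_k^*=\Omega_k(I+D_k\Gamma_k)$, and so $r_k(\Sigma)=\log\det(I+D_k\Gamma_k)$.

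Now (4), (10) and (17) give
$$\max_{D'}\mathcal L(\lambda,D')=\mathcal L(\lambda,D)=\sum_k\mu_kr_k(\Sigma)+\sum_l\lambda_l\big(P_l-\operatorname{tr}(E_lS_1)\big)\le C_\mu^{\rm DPC}+\varepsilon\sum_lP_l.$$
Letting $\varepsilon\to0$ shows that $\inf_\lambda\max_D\mathcal L\le C_\mu^{\rm DPC}$. Together with (2), (16) and Lemma 2, this proves Theorem 1. $\blacksquare$

## 5. Consequences

In Sections 5.1–5.3, all $\mu_k=1$.

### 5.1 The outer bound of [1] is exact

Theorem 2 of [1] states that, for any joint law of the noises with the given marginals,
$$C_\Sigma\le\sup_X\sum_kI(X_{\ge k};Y_k\mid X_{<k},Y_{<k}),\tag{18}$$
where $X$ ranges over inputs satisfying the power constraints.

**Corollary 4.** *The infimum of the right side of (18) over jointly Gaussian noise laws with the given marginals equals $C_\Sigma$.*

*Proof.* Fix $\lambda>0$ and use the construction of Section 4.2. Now $\delta_K=1$ and all other $\delta_k$ vanish, so every $T_k$ equals $T=X+\Xi_K$. Choose the noises $Z_k=G_k\Xi_K+Z_k'$, which have the correct marginals.

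Put $\widetilde Y_k=G_kT+Z_k'$. Then $Y_k-\widetilde Y_k=(H_k-G_k)X$ is a function of $X_{<k}$. So the $k$-th term of (18) equals
$$I(X;\widetilde Y_k\mid X_{<k},\widetilde Y_{<k})\le I(X;\widetilde Y_k\mid\widetilde Y_{<k}).$$
The sum is at most $I(X;\widetilde Y_{\le K})\le I(X;T)=h(T)-h(\Xi_K)$.

The proof of (15) uses no property of the input other than the power constraints. With $N=1$, it bounds this quantity by $\max_D\mathcal L(\lambda,D)$. Taking the infimum over $\lambda$ and applying Theorem 1 finishes the proof. $\square$

### 5.2 A closed form for arbitrary gains

Let $H_{\le k,\ge k}$ be the channel matrix from transmitters $k,\dots,K$ to receivers $1,\dots,k$. Define $H_{<k,\ge k}$ similarly, and put
$$F_0=\sum_k\log\frac{\det(I+H_{\le k,\ge k}^*H_{\le k,\ge k})}{\det(I+H_{<k,\ge k}^*H_{<k,\ge k})}.$$

**Corollary 5.** *With unit power at each transmit antenna,*
$$F_0-\sum_kn_k\le C_\Sigma\le F_0+m.$$
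*In particular, $|C_\Sigma-F_0|\le K$ nats for every single-antenna channel.*

*Proof.* Here $Q_\lambda=\operatorname{diag}\lambda$, and $F_0$ is the value of $F$ at $Q=I$, $D_k=I$. At this point, Lemma 3(b) and (c) give $\Lambda_k\succeq0$ and $0\preceq S_1\preceq I$. Also $\Lambda_k\preceq H_kB_kH_k^*\preceq I$, because $M_k\succeq I+H_k^*H_k$.

By Lemma 2, the tangent planes at this point give
$$F(I,D)\le F_0+\sum_k\operatorname{tr}\big(\Lambda_k(D_k-I)\big)\le F_0+\sum_k\operatorname{tr}D_k,$$
$$F(Q,I)\ge F_0-\operatorname{tr}\big(S_1(Q-I)\big)\ge F_0-\operatorname{tr}Q.$$
Thus $\mathcal L(\mathbf 1,D)\le F_0+m$ for all $D$, and $\mathcal L(\lambda,I)\ge F_0-\sum_kn_k$ for all $\lambda$. Apply Theorem 1. $\square$

### 5.3 The symmetric channel of [1]

Consider $K\ge2$ single-antenna users with unit powers, direct gain $a\ge0$ and cross gain $b\in\mathbb C$. Put $c=|a-b|^2$, $L=K-1$, and
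$$F_{\rm sym}=\log(1+a^2+L|b|^2)+(K-2)\log(1+c)+\log\Big(1+\frac{a^2}{1+L|b|^2}\Big).$$

**Corollary 6.** *With $s_k=\sum_{j\ge k}u_j$ and $t_k=\sum_{j<k}d_j$,*
$$C_\Sigma=\inf_{u>0}\max_{d\ge0}\sum_{k=1}^K\left[\log\Big(1+d_k\,\frac{a^2u_k+|b|^2s_{k+1}(1+c\,t_ku_k)}{1+|b|^2t_ks_k}\Big)-d_k+\frac1{u_k}\right].$$
*Moreover, $-\log(KL)-2\le C_\Sigma-F_{\rm sym}\le\log(KL)$.*

*Proof.* Put $u_j=1/\lambda_j$ and $d_j=D_j$. Then $H_kJ_k=(a,b,\dots,b)$ and
$$J_k^*M_{k-1}J_k=\operatorname{diag}(\lambda_k,\dots,\lambda_K)+|b|^2t_k\mathbf 1\mathbf 1^*.$$
The Sherman–Morrison formula gives
$$\Gamma_k=a^2u_k+|b|^2s_{k+1}-\frac{|b|^2t_k\,|au_k+bs_{k+1}|^2}{1+|b|^2t_ks_k}.$$
Since $s_k(a^2u_k+|b|^2s_{k+1})-|au_k+bs_{k+1}|^2=c\,u_ks_{k+1}$, the exact formula follows from (4) and Theorem 1.

*Upper estimate.* We refine the evaluation of (18) with independent noises given in [1]. The first term is at most
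$$\log\big(1+(a+L|b|)^2\big)\le\log K+\log(1+a^2+L|b|^2).$$
For $k\ge2$, the conditioning reveals $b\sum_{j\ge k}X_j+\bar Z$, where $\bar Z$ is the average of $Z_1,\dots,Z_{k-1}$. Subtracting this and the known inputs from $Y_k$ leaves $(a-b)X_k+Z_k-\bar Z$. So for $2\le k<K$, the $k$-th term is at most
$$\log\Big(1+c+\frac1{k-1}\Big)\le\log(1+c)+\log\frac k{k-1}.$$
For $k=K$, linear estimation of $aX_K$ from $bX_K+\bar Z$ bounds the term by $\log(1+a^2/(1+L|b|^2))$. These bounds sum to $F_{\rm sym}+\log(KL)$.

*Lower estimate.* Let $e_j$ be the standard basis vectors, and define
$$v_1=\frac1{\sqrt L}\sum_{j\ge2}e_j,\qquad v_k=\frac{(K-k)e_k-\sum_{j>k}e_j}{\sqrt{(K-k)(K-k+1)}}\quad(2\le k<K).$$
These vectors form an orthonormal basis of $V_2$. Choose $\omega$ with $|\omega|=1$ and $b=\omega|b|$, and put $w=\omega e_1+v_1$. Take
$$\Sigma_1=\frac LKww^*,\qquad\Sigma_k=\frac LKv_kv_k^*\quad(2\le k<K),\qquad\Sigma_K=\frac{e_Ke_K^*}{K(1+|b|^2)}.$$
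Each antenna uses power at most $L/K+1/K=1$, so these covariances are feasible.

For $j<k<K$ we have $H_jv_k=0$. So each receiver $j<K$ sees residual interference only from $\Sigma_K$, with power at most $1/K$. The useful gains satisfy
$$|H_1w|^2\ge a^2+L|b|^2,\qquad|H_kv_k|^2=c\,\frac{K-k}{K-k+1}\quad(2\le k<K).$$
Put $\gamma=(L/K)/(1+1/K)=L/(L+2)$. Using $\log(1+\theta x)\ge\log\theta+\log(1+x)$ for $0<\theta\le1$ and $x\ge0$,
$$\sum_kr_k(\Sigma)\ge F_{\rm sym}+L\log\gamma+\sum_{k=2}^{K-1}\log\frac{K-k}{K-k+1}-\log K\ge F_{\rm sym}-2-\log(KL).\qquad\square$$

### 5.4 The ordering of the weights is necessary

**Proposition 7.** *Let the weights be positive, with $\mu_i<\mu_j$ for some $i<j$. Then some single-antenna channel has $C_\mu>C_\mu^{\rm DPC}$.*

*Proof.* Choose $g>1$ with $\mu_i\log(1+g)=\mu_j\log2=:\nu$. Use unit powers. Let the gains from transmitter $K$ to receivers $i$ and $j$ be $\sqrt g$ and $1$, and let all other gains be zero.

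Put $\eta(p)=\mu_i\log(1+gp)-\mu_j\log(1+p)$. The strictly convex function $(1+p)^{\mu_j/\mu_i}$ agrees with $1+gp$ at $p=0$ and $p=1$. Hence $\eta>0$ on $(0,1)$ and $\eta(0)=\eta(1)=0$.

For feasible $\Sigma$, put $p=(S_j)_{KK}\in[0,1]$. Then $r_i\le\log\frac{1+g}{1+gp}$ and $r_j\le\log(1+p)$, and all other rates are zero. So $\sum_k\mu_kr_k\le\nu-\eta(p)\le\nu$.

On the other hand, ordinary superposition coding at transmitter $K$ achieves $R_i=\log(1+gp)$ and $R_j=\log\frac2{1+p}$. For $0<p<1$, its weighted sum is $\nu+\eta(p)>\nu$. $\square$

## 6. Deterministic channels

Now let all alphabets be finite and let $Y_k=f_k(X_1,\dots,X_K)$, with the same message sharing and no cost constraints.

**Theorem 8.** *For $\mu_1\ge\dots\ge\mu_K\ge0$,*
$$C_\mu=\max_{p(x_1,\dots,x_K)}\sum_k\mu_kH(Y_k\mid X_{<k},Y_{<k}).$$
*For a linear channel $Y_k=H_kX$ over $\mathbb F_q$, this equals*
$$\log q\cdot\sum_k\mu_k\big(\operatorname{rank}H_{\le k,\ge k}-\operatorname{rank}H_{<k,\ge k}\big).$$

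*Proof.* For the converse, we apply the argument of [1] to each initial segment of users. For every $j$, Fano's inequality and the chain rule give
$$\begin{aligned}
N\sum_{k\le j}R_k-o(N)&\le\sum_{k\le j}I(W_k;\mathbf Y_{\le k}\mid W_{<k})\\
&=\sum_{i\le j}I(W_i,\dots,W_j;\mathbf Y_i\mid W_{<i},\mathbf Y_{<i})\\
&\le\sum_{i\le j}H(\mathbf Y_i\mid\mathbf X_{<i},\mathbf Y_{<i})\le N\sum_{i\le j}H(Y_i\mid X_{<i},Y_{<i}).
\end{aligned}$$
The last entropies are evaluated at the time-averaged input law, which is the same for all $j$. Multiplying by $\delta_j$ and summing over $j$ gives the upper bound.

For achievability, we use successive Gel'fand–Pinsker binning [21]. By continuity, assume that the input law is rational. Let $p$ be the induced joint law of all inputs and outputs, and let $N$ be a multiple of its denominators. Put $\rho_k=H(Y_k\mid X_{<k},Y_{<k})$. For each $k$, assign the sequences in $\mathcal Y_k^N$ independently and uniformly to $\lceil e^{NR_k}\rceil$ bins.

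Encoding proceeds in stages. Before stage $k$, sequences $(\mathbf x_{<k},\mathbf y_{<k})$ have been chosen whose joint type is the corresponding marginal of $p$. At least $e^{N\rho_k-O(\log N)}$ sequences $\mathbf y_k$ extend them with the correct joint type. Choose the first such sequence in bin $W_k$. Then choose the first $\mathbf x_k$ that again gives the correct joint type; one always exists.

The $k$-th binning is independent of the earlier stages. So stage $k$ fails with probability tending to zero if $R_k<\rho_k$, and it never fails if $R_k=0$. Fix binnings with vanishing average failure probability.

Stages $1,\dots,k$ use only $W_{\le k}$, so transmitter $k$ can compute and send $\mathbf x_k$. If all stages succeed, the final joint type is $p$, which forces $\mathbf y_k=f_k(\mathbf x_1,\dots,\mathbf x_K)$ symbol by symbol. Receiver $k$ then recovers $W_k$ as the bin index of its output.

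For a linear channel, given $(X_{<k},Y_{<k})$, the output $Y_k$ lies in a coset of the subspace
$$H_k\Big(V_k\cap\bigcap_{j<k}\ker H_j\Big).$$
Its dimension is the stated rank difference. A uniform input makes $Y_k$ conditionally uniform on this coset, for all $k$ simultaneously. $\square$
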